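\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{xspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\OFF}{\ensuremath{\textsc{Off}}\xspace}
\newcommand{\ALG}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\GREEDY}{\ensuremath{\textsc{Greedy}}\xspace}

\begin{document}

\title{A Short Analysis of Greedy Packet Forwarding on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Packets appear online on a line of $k$ routers, each of which can send one packet per time step to its right neighbor, and the maximum flow time is to be minimized. Boyar, Favrholdt, Larsen, Schewior, and van Stee proved that the algorithm \GREEDY has competitive ratio exactly $2-2^{1-k}$ when every packet uses one or two routers.

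We give a simpler proof of this theorem. For the upper bound, we view \GREEDY as an earliest-deadline-first rule and count the packets in one busy interval. The proof is a single induction over the routers, and it also removes the additive constant from the known bound. For the lower bound, we modify the original instance so that both schedules can be verified in a few lines.
\end{abstract}

\section{Introduction}

We study online packet forwarding on a line, a problem due to Antoniadis et al.~\cite{ABCFMNP14}. Packets are released over time, and each must travel from its origin to a destination further to the right. A router can store arbitrarily many packets but can forward only one per time step. The cost $\ALG(I)$ of an algorithm \ALG on an input $I$ is the maximum flow time, that is, the longest time that any packet spends in the network.

Let \OPT denote an optimal offline algorithm. We call \ALG \emph{$c$-competitive} if $\ALG(I)-c\cdot\OPT(I)$ is bounded above by a constant independent of $I$. The infimum of such $c$ is the \emph{competitive ratio} of \ALG.

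Boyar et al.~\cite{BFLSS26} proposed \GREEDY, which ranks the packets on a router by their age plus the distance they have left. Their main theorem says that, with $k$ routers and packets that use at most two routers each, its competitive ratio is exactly $2-2^{1-k}$.

\paragraph*{Contributions}

We reprove both directions of this theorem, for every $k$ and every way of breaking ties.

The upper bound in~\cite{BFLSS26} follows the difference between the backlogs of \GREEDY and a non-idling \OPT, on every router and at every time. When this difference grows, the sets of packets that the two schedules have processed on the preceding router are compared. An induction then bounds the difference, and a separate argument converts backlogs on two consecutive routers into flow times. The outcome is $\GREEDY(I)\le(2-2^{1-k})\OPT(I)+3$.

We run the induction on the flow time bound itself, after extending it from one packet to a set of packets (Lemma~\ref{lem:main}). The inductive step adds up three bounds on the sizes of two sets and divides by two. Backlogs do not appear, \OPT need not be normalized, and there is no conversion at the end, since the theorem is the one-packet case of the lemma. We obtain
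\[
\GREEDY(I)\le\left(2-2^{1-k}\right)\OPT(I),
\]
with no additive term.

Our lower bound is a variant of the construction in~\cite[Theorem~2]{BFLSS26} and has the same block sizes. The change is that all packets whose role is to hold up other packets now use a single router. Each router then sees at most three blocks, and one invariant describes what \GREEDY does.

\paragraph*{Related work}

The closest work is~\cite{BFLSS26}, which contains the only earlier proof of the theorem that we know of. Induction over the routers with the recurrence $\delta_i=(\OPT+\delta_{i-1})/2$ comes from Lemma~7 of that paper, where it bounds the difference of the backlogs. The same paper proves a lower bound of $4/3$ for all randomized algorithms, a separate result that we do not revisit. Antoniadis et al.~\cite{ABCFMNP14} analyzed other priority rules on the line, with and without speed augmentation.

Going back to the last step in which no urgent job was waiting, and counting the work that has arrived since, is the classical way to analyze earliest-deadline-first on one processor; see Liu and Layland~\cite{LL73} and Baruah et al.~\cite{BRH90}. It is also standard in scheduling to derive the deadline of an operation by subtracting the remaining work from the deadline of its job. We borrow these ideas, but our proofs do not rely on any cited result.

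\section{Preliminaries}

The routers that can forward packets are numbered $1,\dots,k$ from left to right. A packet $p$ is released at an integer time $r(p)$ on some router $j$, its \emph{origin}. It has \emph{length}~$1$ if only router $j$ must forward it, and length~$2$ if routers $j$ and $j+1$ must do so. We say that $p$ \emph{uses} these routers, and the rightmost of them is its \emph{last router}. All packets in this paper have length $1$ or~$2$.

A packet \emph{arrives} on its origin at time $r(p)$. If router $i$ forwards it in step $t$, it arrives on the next router at time $t+1$. A packet that arrives at time $t$ can be forwarded from step $t$ on. If the last router of $p$ forwards it in step $t$, the \emph{flow time} of $p$ is $t+1-r(p)$. We write $[a,b)$ for the steps $a,\dots,b-1$, and ``before $b$'' means in a step smaller than $b$.

For a packet $p$ that uses router $i$, let $\ell_i(p)$ be its remaining length there: $\ell_i(p)=1$ if $i$ is its last router, and $\ell_i(p)=2$ otherwise. While $p$ waits on router $i$, its \emph{priority} at time $t$ is
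\[
\pi(p,t)=t-r(p)+\ell_i(p).
\]

\section{The Algorithm \GREEDY}

Under \GREEDY, a router idles only when it holds no packet, and otherwise forwards a packet that maximizes $\pi$. Ties can be resolved in any way. Theorems~\ref{thm:lower} and~\ref{thm:upper} together show that the competitive ratio of this algorithm is $2-2^{1-k}$.

\subsection{Lower bound for \GREEDY}

On each router but the last, we release short packets and, two steps later, long packets. \GREEDY serves the short ones first, so the long ones are late and get in the way on the next router. An offline schedule avoids this by serving the long ones first. See Figure~\ref{fig:lower}.

\begin{theorem}\label{thm:lower}
On $k$ routers, \GREEDY is not $c$-competitive for any $c<2-2^{1-k}$.
\end{theorem}

\begin{proof}
Let $h$ be a positive multiple of $2^k$, and let $b_i=(1-2^{-i})h$. Define $t_1=0$ and $t_{i+1}=t_i+b_i+1$. Each router $i<k$ is the origin of two blocks, with $h$ packets in total:
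\begin{itemize}
\item $A_i$ has $h-b_i=b_i-b_{i-1}$ packets of length $1$, released at time $t_i$.
\item $B_i$ has $b_i\ge2$ packets of length $2$, released at time $t_i+2$.
\end{itemize}
Router $k$ is the origin of a block $A_k$ of $h$ packets of length $1$, released at time $t_k$. Let $B_0=B_k=\emptyset$.

Consider the offline schedule \OFF in which router $i$ forwards its own $h$ packets during $[t_i+2,\,t_i+2+h)$, starting with $B_i$. Router $i+1$ forwards the packets of $B_i$ as they arrive, during $[t_i+3,\,t_{i+1}+2)$, and so is free in time for its own packets. All flow times are at most $h+2$, and hence $\OPT\le h+2$.

We claim that under \GREEDY, the packets of $B_{i-1}$ arrive on router $i$ one per step, starting at time $t_i$. This is vacuous for $i=1$. Suppose that it holds for some $i<k$. The $b_i$ packets of $B_{i-1}\cup A_i$ are released by time $t_i$, so on router $i$ their priority at time $t$ is at least $t-t_i+1$, while the packets of $B_i$ have priority $t-t_i$. They also arrive fast enough to keep the router busy from time $t_i$. Thus, router $i$ forwards them during $[t_i,\,t_i+b_i)$ and then forwards $B_i$ without interruption. As $t_i+b_i+1=t_{i+1}$, the claim holds for $i+1$.

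In particular, the $b_{k-1}+h$ packets of $B_{k-1}\cup A_k$ are all released by time $t_k$, and none of them arrives on router $k$ before $t_k$. The last one to be forwarded has flow time at least $b_{k-1}+h=(2-2^{1-k})h$. Letting $h\to\infty$ proves the theorem.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.58,yscale=0.65,font=\small]
\node at (6,0.6) {\GREEDY};
\foreach \i in {1,2,3} {\node[anchor=east] at (-0.1,0.5-\i) {router \i};}
\foreach \i/\xa/\xb/\j in {1/0/2/1,2/4/5/2,3/8/12/3} {
  \draw[fill=blue!15] (\xa,-\i) rectangle (\xb,1-\i) node[midway] {$A_{\j}$};}
\foreach \i/\xa/\xb/\j in {1/2/4/1,2/2/4/1,2/5/8/2,3/5/8/2} {
  \draw[fill=red!15] (\xa,-\i) rectangle (\xb,1-\i) node[midway] {$B_{\j}$};}
\draw[->] (0,-3.3) -- (12.4,-3.3);
\foreach \xa/\j in {0/1,2/2,5/3} {
  \draw (\xa,-3.2) -- (\xa,-3.4) node[below] {$t_{\j}$};}
\begin{scope}[xshift=14cm]
\node at (4.5,0.6) {\OFF};
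\foreach \i/\xa/\xb/\j in {1/2/4/1,2/5/6/2,3/5/9/3} {
  \draw[fill=blue!15] (\xa,-\i) rectangle (\xb,1-\i) node[midway] {$A_{\j}$};}
\foreach \i/\xa/\xb/\j in {1/0/2/1,2/0/2/1,2/2/5/2,3/2/5/2} {
  \draw[fill=red!15] (\xa,-\i) rectangle (\xb,1-\i) node[midway] {$B_{\j}$};}
\draw[->] (0,-3.3) -- (9.4,-3.3);
\foreach \xa/\j in {0/1,2/2,5/3} {
  \draw (\xa,-3.2) -- (\xa,-3.4) node[below] {$t_{\j}$};}
\end{scope}
\end{tikzpicture}
\caption{The two schedules for $k=3$, with time running to the right and offsets of a constant number of steps omitted. Block $A_3$ is released at time $t_3$. It is finished $7h/4$ steps later by \GREEDY and $h+2$ steps later by \OFF.}
\label{fig:lower}
\end{figure}

\subsection{Upper bound for \GREEDY}

Fix an input and an optimal schedule \OPT, and let $F$ be its maximum flow time. From now on, arrival times always refer to the schedule of \GREEDY.

\begin{definition}
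If $p$ uses router $i$, its \emph{deadline} on that router is $D_i(p)=r(p)+F+1-\ell_i(p)$. This is $r(p)+F$ on the last router of $p$, and $r(p)+F-1$ on the router before it.
\end{definition}

Both schedules relate to these deadlines in a simple way:
\begin{itemize}
\item \OPT forwards $p$ on router $i$ before $D_i(p)$, since otherwise the flow time of $p$ would exceed $F$.
\item \GREEDY always forwards a waiting packet with the earliest deadline, since $\pi(p,t)=t+F+1-D_i(p)$.
\end{itemize}
We show that \GREEDY misses the deadlines on router $i$ by at most
\[
\delta_i=\left(1-2^{1-i}\right)F.
\]
Note that $0=\delta_1\le\delta_2\le\cdots$ and that $2\delta_i=F+\delta_{i-1}$ for $i\ge2$. To make the induction work, we prove slightly more: even after waiting, a packet $p$ leaves enough time for later arrivals that \OPT forwards before the deadline of $p$.

\begin{lemma}\label{lem:main}
Let $Y$ be a set of packets that use router $i$, let $p\in Y$, and let $t$ be an integer. Suppose that, on router $i$, every packet of $Y$
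\begin{enumerate}
\item[(i)] arrives no earlier than $p$,
\item[(ii)] is forwarded by \GREEDY in step $t$ or later, and
\item[(iii)] is forwarded by \OPT before $D_i(p)$.
\end{enumerate}
Then $t+|Y|\le D_i(p)+\delta_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. Let $T=D_i(p)$, and call a packet \emph{urgent} if its deadline on router $i$ is at most $T$. Let $u\le t$ be the smallest integer such that \GREEDY forwards an urgent packet on router $i$ in every step of $[u,t)$. Add these $t-u$ packets to $Y$, and call the resulting set $X$. By~(ii), $u+|X|=t+|Y|$, so we must show that
\begin{equation}\label{eq:goal}
|X|\le T-u+\delta_i.
\end{equation}
By the choice of $u$, no urgent packet is waiting on router $i$ in step $u-1$. Hence, $p$ and the added packets arrive there at time $u$ or later, and by~(i), so does all of $X$. Moreover, \OPT forwards all of $X$ on router $i$ before $T$, by~(iii) and because the added packets are urgent.

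Let $q$ be a packet of $X$ with the earliest release time, choosing $q=p$ if possible. If $r(q)\ge u$, then \OPT forwards all of $X$ on router $i$ during $[u,T)$, and \eqref{eq:goal} follows. This settles the base case, since packets arrive on router $1$ when they are released.

Now assume that $r(q)<u$. Then $q$ is released before it arrives on router $i$, so its origin is $i-1$ and its deadline on router $i$ is $S=r(q)+F$. We have $S\le T$, because either $q=p$ or $r(q)\le r(p)-1$. Discard from $X$ the at most $T-S$ packets that \OPT forwards on router $i$ during $[S,T)$. Among the remaining packets, let $A$ be those with origin $i$ and $B$ those with origin $i-1$. Then $q\in B$, and for~\eqref{eq:goal} it suffices to show that
\begin{equation}\label{eq:goal2}
|A|+|B|\le S-u+\delta_i.
\end{equation}

On router $i-1$, every packet of $B$ arrives at its release time, and thus no earlier than $q$. \GREEDY forwards it there in step $u-1$ or later, and \OPT forwards it there before $S-1=D_{i-1}(q)$. The induction hypothesis, applied to $B$, $q$, and $u-1$, gives
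\begin{equation}\label{eq:B}
|B|\le S-u+\delta_{i-1}.
\end{equation}
If $A$ is empty, this implies~\eqref{eq:goal2}. Otherwise, we use that the packets of $A$ are released when they arrive on router $i$, at time $u$ or later. On router $i$, \OPT therefore forwards $A$ during $[u,S)$, and it forwards $A\cup B$ during $[r(q),S)$. Thus,
\begin{align}
|A|&\le S-u,\label{eq:A}\\
|A|+|B|&\le F.\label{eq:AB}
\end{align}
Adding \eqref{eq:B}, \eqref{eq:A}, and \eqref{eq:AB} and dividing by two, we get
\[
|A|+|B|\le S-u+\frac{F+\delta_{i-1}}{2}=S-u+\delta_i.\qedhere
\]
\end{proof}

The instance of Theorem~\ref{thm:lower}, with \OFF in the role of \OPT, illustrates the proof. Take $i=k\ge2$ and $Y=\{p\}$, where $p$ is the last packet that \GREEDY forwards on router $k$, in step $t$. Then $u=t_k$ and $B=B_{k-1}$, and $A$ is the part of $A_k$ that \OFF forwards before the deadline of $B_{k-1}$. Each of \eqref{eq:B}--\eqref{eq:AB} is tight up to an additive constant.

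\begin{theorem}\label{thm:upper}
For every input $I$ on $k$ routers with packets of length $1$ or $2$,
\[
\GREEDY(I)\le\left(2-2^{1-k}\right)\OPT(I).
\]
\end{theorem}

\begin{proof}
Let $p$ be any packet, and suppose that \GREEDY forwards it on its last router $i$ in step $t$. Lemma~\ref{lem:main} with $Y=\{p\}$ gives $t+1\le r(p)+F+\delta_i$. So the flow time of $p$ is at most $F+\delta_k=(2-2^{1-k})F$.
\end{proof}

\section{Open Problem}

Boyar et al.~\cite{BFLSS26} conjecture that \GREEDY remains $O(1)$-competitive for packets of arbitrary length, and our proof does not decide this. Its essential use of the length bound is in checking condition~(i) for the set $B$. All packets of $B$ have origin $i-1$, so the oldest of them is also the first to arrive on that router. With longer packets, the oldest may be held up further to the left while younger ones arrive. It would be interesting to know how the competitive ratio of \GREEDY depends on the maximum length, already for length~$3$.

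\end{document}
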